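\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Res}{\mathop{\mathrm{Res}}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{On Hurwitz numbers with many non-simple branch points and Painlev\'e I universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

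\begin{abstract}
We determine the large degree asymptotics, constant included, of the number of genus $g$ coverings of the sphere with prescribed ramification types of bounded size. All the branch points may be non-simple. We only assume that the cycles of even length are either absent or present in positive proportion. The genus enters through the exponent $5g/2$ and the coefficients of the formal solution of the Painlev\'e I equation. Such a result was known when all but finitely many branch points are simple. The proof deforms the spectral curve of the projective line twice, first to count completed cycles and then to count ordinary ones. Two positivity identities show that the second deformation creates no new dominant singularity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: Hurwitz numbers in large degree}

A \emph{type} is a non-empty partition $\mu$ whose parts are at least $2$. We put $\|\mu\|=\sum_j(\mu_j-1)$. Let $\bmu=(\mu^1,\ldots,\mu^N)$ be a list of types, and let $m_k$ be the total number of parts equal to $k$ in the list. Suppose that
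\begin{equation}\label{RH}
\sum_{i=1}^N\|\mu^i\|=\sum_k(k-1)m_k=2n+2g-2 .
\end{equation}
The Hurwitz number $H_g(\bmu)$ is $1/n!$ times the number of transitive tuples $(\sigma_1,\ldots,\sigma_N)$ in $\mathfrak S_n$ with product $1$, such that the non-trivial cycles of $\sigma_i$ have lengths $\mu^i$. It counts connected coverings of the sphere of genus $g$ and degree $n$. We study its growth when $g$ is fixed and $n\to\infty$.

When all branch points but a fixed number are simple, the answer is due to Zvonkine \cite{Zvo}, whose proof rests on the ELSV formula \cite{ELSV}; see also \cite{DYZ} for simple coverings. The genus then contributes a factor $n^{5g/2}$ and a coefficient of the formal solution of the Painlev\'e~I equation. The same pattern governs the enumeration of maps \cite{BC}, of constellations \cite{Cha}, and of Eulerian maps with a prescribed degree sequence \cite{BGH}.

Much less is known when a positive proportion of the branch points are non-simple. Such coverings were studied in physics through character expansions by Kostov, Staudacher and Wynter \cite{KSW}. The exact formulae for factorisations into cycles in \cite{GJ,LO} concern genus $0$, with few cycles in the product or few factors. The usual tools in higher genus apply to the \emph{completed} cycles of Okounkov and Pandharipande \cite{OP}. Once the number of branch points of a given type is proportional to $n$, the difference between completed and ordinary cycles affects even the exponential growth rate. To our knowledge, the asymptotics in arbitrary genus were not known even for coverings branched only by $3$-cycles.

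\subsection{Main results}

Fix $g\geq0$, $R\geq2$ and $\delta>0$. We consider sequences of lists $\bmu$ satisfying \eqref{RH}, with $n\to\infty$, such that
\begin{itemize}
\item[(H1)] $|\mu^i|\leq R$ for every $i$;
\item[(H2)] either no part is even, or at least $\delta n$ parts are even.
\end{itemize}
The proportions $m_k/n$ need not converge, and some of them may tend to $0$.

Let $S=\{k: m_k>0\}$. Define power series $w_0,w_1,\ldots$ in variables $(u_k)_{k\in S}$, without constant terms, by
\begin{equation}\label{system}
w_i=\sum_{k\in S}u_k\sum_{j=i+1,\,i+3,\ldots}\frac jk\,[z^{k-j}]\exp\Big(k\sum_{l\geq1}w_lz^l\Big).
\end{equation}
Only finitely many of them are non-zero. Put
\[
P=w_0,\qquad P_k=\partial_{u_k}P,\qquad P_{kl}=\partial_{u_k}\partial_{u_l}P,\qquad E=\sum_k(k-1)u_k\partial_{u_k}.
\]
We prove in Proposition~\ref{saddle} that the equations
\begin{equation}\label{saddleeq}
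u_kP_k(u)=\frac{m_k}{n+g-1}\qquad(k\in S)
\end{equation}
have a unique positive solution $u$ in the interior of the domain of convergence. Let $\nu=2$ if all elements of $S$ are odd, and $\nu=1$ otherwise. At the point $u$ we evaluate
\begin{equation}\label{constants}
M=\sum_{i\geq1}i^3w_i,\qquad L=\frac{4M}{\nu^2\,E^2P},\qquad \Delta=\det\Big(\delta_{kl}+\frac{u_lP_{kl}}{P_k}\Big)_{k,l\in S}.
\end{equation}
Finally, in terms of intersection numbers of $\psi$-classes, set
\[
I_g=\frac{\langle\tau_0^3\tau_2^{3g}\rangle_g}{(3g)!},\qquad c_g=\frac{\sqrt\pi\,I_g}{\Gamma\big(\frac{5g+1}2\big)}.
\]
Thus $c_0=1$, $c_1=\sqrt\pi/6$ and $c_2=7/135$. If $Y=s^{1/2}+\cdots$ is the formal solution of the Painlev\'e I equation $Y^2-\frac23Y''=s$, then $2Y'=\sum_gI_g\,s^{-(5g+1)/2}$ by \cite{IZ}.

Our first result concerns branch points with a single non-trivial cycle.

\begin{main}[Section~\ref{sec:asy}]\label{thA}
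Assume \textup{(H1)} and \textup{(H2)}, and that each $\mu^i$ has one part. Then $H_g(\bmu)\sim\cA_g(m)$, where
\[
\cA_g(m)=c_g\,\frac{2L^2}{\nu\sqrt\Delta}\,\bigg(\frac{Mn^5}{(2L)^5}\bigg)^{g/2}\,\frac{e^{nP}}{n^3}\,\prod_{k\in S}\Big(\frac{m_k}{e\,u_k}\Big)^{m_k}.
\]
\end{main}

Placing several cycles above the same branch point produces a symmetry factor and a bounded correction. In Section~\ref{sec:second} we extend $P$ to a series with one variable $u_\rho$ for each type $\rho$. We write $P_\rho$ for $\partial_{u_\rho}P$, evaluated at the solution of \eqref{saddleeq} with the new variables set to zero.

\begin{main}[Section~\ref{sec:asy}]\label{thB}
Assume \textup{(H1)} and \textup{(H2)}. Then
\[
H_g(\bmu)\sim\frac{e^{\Theta}\,\cA_g(m)}{\prod_{i=1}^N|\Aut\,\mu^i|},\qquad\text{where}\quad
\Theta=\frac1n\sum_{i=1}^N\ \sum_{j<j'}\frac{P_{(\mu^i_j,\,\mu^i_{j'})}}{P_{\mu^i_j}\,P_{\mu^i_{j'}}}=O(1).
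\]
\end{main}

For a given list $\bmu$, the right-hand side of \eqref{saddleeq} does not depend on $g$, while the degree drops by one when the genus increases by one. Theorem~\ref{thB} therefore has a consequence in which all the constants of the model cancel.

\begin{main}\label{thC}
Under \textup{(H1)} and \textup{(H2)},
\[
\frac{H_g(\bmu)\,H_0(\bmu)^{g-1}}{H_1(\bmu)^g}\longrightarrow\frac{c_g}{c_1^{\,g}}.
\]
\end{main}

\subsection{Comments}

Section~\ref{sec:first} treats completed cycles by deforming the spectral curve of $\mathbb P^1$. The curves obtained there are familiar from the deformed Plancherel measure \cite{MN,Eyn08}, and we claim no novelty for them. Ordinary cycles are non-linear polynomials in completed cycles. They therefore act like the multi-trace interactions of matrix models \cite{DDSW,KH}, and we handle them in Section~\ref{sec:second} by the stationary phase transformation used in that subject. Such interactions can change the critical exponents. The central point of the article is that here they do not. This follows from the two identities of Lemma~\ref{identities}, combined with the usual Perron--Frobenius reasoning for positive systems \cite{Drm}.

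We do not treat unbounded types or growing genus. Hypothesis (H2) excludes the regime in which even cycles are present but rare. Two singularities merge in that regime, and our argument does not apply to it.

\subsection{Notation}

The size of a partition $\mu$ is $|\mu|$, and $|\Aut\,\mu|$ is the product of the factorials of its multiplicities. If $B$ is a set of indices of parts, $\mu_B$ is the partition formed by those parts. We identify the type $(k)$ with the integer $k$.

Throughout, $S\subseteq\{2,\ldots,R\}$ is non-empty, $\cT$ is the set of types of size at most $R$ with parts in $S$, and $q=\max_{\rho\in\cT}\|\rho\|$. We regard $\mathbb C^S$ as a coordinate subspace of $\mathbb C^{\cT}$. For $m'\in\mathbb Z_{\geq0}^{\cT}$ we put $\|m'\|=\sum_\rho\|\rho\|m'_\rho$, and we extend $E$ to $\sum_\rho\|\rho\|u_\rho\partial_{u_\rho}$. Inequalities between vectors are componentwise.

\section{Background on characters and topological recursion}

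\subsection{Characters and their cumulants}

For a type $\rho$ and a partition $\lambda$ of $n$, let
\[
f_\rho(\lambda)=\frac{n(n-1)\cdots(n-|\rho|+1)}{\prod_j\rho_j}\,\frac{\chi^\lambda(\rho,1^{n-|\rho|})}{\dim\lambda},
\]
which is $0$ if $n<|\rho|$. This is $|\Aut\,\rho|$ times the eigenvalue of the class sum of type $\rho$. The cumulants $K_\rho$ are defined by
\begin{equation}\label{cumulants}
f_\rho=\sum_{\pi}\prod_{B\in\pi}K_{\rho_B},
\end{equation}
where $\pi$ runs over the set partitions of the indices of the parts of $\rho$. For $b\geq0$, the completed $(b+1)$-cycle is
\[
\mathbf p_b(\lambda)=\frac1{b+1}\bigg(\sum_{i\geq1}\Big[\big(\lambda_i-i+\tfrac12\big)^{b+1}-\big(-i+\tfrac12\big)^{b+1}\Big]+(1-2^{-b-1})\zeta(-b-1)\bigg).
\]
We give it weight $b+2$.

\begin{theorem}[\cite{IO,Sni}]\label{characters}
The functions $\mathbf p_b$ are algebraically independent, and $K_\rho$ is a polynomial in them of weight at most $\|\rho\|+2$. The component of weight $k+1$ of $K_{(k)}=f_{(k)}$ is
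\begin{equation}\label{topweight}
-\frac1{k^2}\,[X^{-1}]\,H^k,\qquad H=X\exp\Big(-\sum_{b\geq0}(b+1)\,\mathbf p_b\,X^{-b-2}\Big).
\end{equation}
\end{theorem}

The weight bound for cumulants is \'Sniady's, and the other assertions are in \cite{IO}. Transposing $\lambda$ multiplies $\mathbf p_b$ by $(-1)^b$ and $K_\rho$ by $(-1)^{\|\rho\|}$. We can thus write
\[
K_\rho=\sum_{h\geq0}\kappa_{\rho,h}(\mathbf p_0,\ldots,\mathbf p_q),\qquad \kappa_{\rho,h}\ \text{homogeneous of weight}\ \|\rho\|+2-2h.
\]

\subsection{The generating series}

With formal variables $s=(s_0,\ldots,s_q)$ and $t=(t_\rho)_{\rho\in\cT}$, put
\begin{equation}\label{Z}
Z(s,t)=\sum_\lambda\Big(\frac{\dim\lambda}{|\lambda|!}\Big)^2\hbar^{-2|\lambda|}\exp\Big(\sum_bs_b\hbar^b\,\mathbf p_b(\lambda)+\sum_\rho t_\rho\hbar^{\|\rho\|}K_\rho(\lambda)\Big).
\end{equation}
Let $F_g(s,t)=[\hbar^{2g-2}]\ln Z$ and $F_g^{\rm c}(s)=F_g(s,0)$. We write $h_g(m')=\partial_t^{m'}F_g(0,0)$.

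\begin{lemma}\label{partitions}
We have
\[
H_g(\bmu)\prod_i|\Aut\,\mu^i|=\sum_{\boldsymbol\pi}h_g(m^{\boldsymbol\pi}).
\]
Here $\boldsymbol\pi=(\pi_1,\ldots,\pi_N)$, where $\pi_i$ is a set partition of the parts of $\mu^i$, and $m^{\boldsymbol\pi}_\rho$ is the total number of blocks of type $\rho$.
\end{lemma}

\begin{proof}
Attach to the $j$-th part of $\mu^i$ a commuting variable $\epsilon_{ij}$ of square zero, and let $\epsilon_{i,B}=\prod_{j\in B}\epsilon_{ij}$. Set $s=0$, and substitute for $t_\rho$ the sum of all $\epsilon_{i,B}$ with $\mu^i_B=\rho$. By \eqref{cumulants}, the exponential in \eqref{Z} becomes $\prod_i\sum_B\epsilon_{i,B}\hbar^{\|\mu_B^i\|}f_{\mu^i_B}$, with $f_\emptyset=1$. By the Frobenius formula, $Z$ then counts possibly disconnected coverings with labelled non-trivial cycles, the exponent of $\hbar$ being minus the Euler characteristic. Its logarithm counts the connected ones. It remains to extract the coefficient of $\hbar^{2g-2}\prod\epsilon_{ij}$.
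\end{proof}

\subsection{Topological recursion on two-sheeted curves}\label{sec:TR}

Let $x(z)=v+\gamma(z+z^{-1})$, and let $y$ be holomorphic near $z=\pm1$ with $y'(\pm1)\neq0$. Set $\omega_{0,1}=y\,\dd x$ and $\omega_{0,2}=\dd z_1\dd z_2/(z_1-z_2)^2$. The stable correlators of \cite{EO} are defined by
\[
\omega_{g,k+1}(z_0,\mathbf z)=\sum_{a=\pm1}\Res_{z=a}\frac{\frac12\int_{1/z}^z\omega_{0,2}(z_0,\cdot)}{(y(z)-y(1/z))\,\dd x(z)}\Big(\omega_{g-1,k+2}(z,\tfrac1z,\mathbf z)+{\sum}'\,\omega_{h,|\mathbf z'|+1}(z,\mathbf z')\,\omega_{g-h,|\mathbf z''|+1}(\tfrac1z,\mathbf z'')\Big).
\]
The primed sum is over $h$ and $\mathbf z'\sqcup\mathbf z''=\mathbf z$, and omits the terms containing $\omega_{0,1}$. Stable correlators have poles only at $\pm1$, and change sign under $z\mapsto1/z$ in any one variable. We need two further results.

\begin{theorem}[{\cite[Theorem 5.1]{EO}}]\label{variation}
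Suppose that in an analytic family of such curves the variation of $\omega_{0,1}(z)$ at fixed $x$ is $\Res_{z'=\infty}\omega_{0,2}(z,z')\,V(x(z'))$, with $V$ a polynomial. Then the variation of each $\omega_{g,k}(\mathbf z)$ at fixed $x$ is $\Res_{z'=\infty}\omega_{g,k+1}(\mathbf z,z')\,V(x(z'))$.
\end{theorem}

Near $a=\pm1$, choose a coordinate $\zeta$ with $x=x(a)+\zeta^2/2$, and write $y=\sum_jy_{a,j}\zeta^j$.

\begin{theorem}[\cite{Eyn14,DOSS}]\label{graphs}
For $2g-2+k>0$, the form $\omega_{g,k}$ is a finite sum over connected stable graphs of genus $g$ with $k$ legs, weighted by the inverse of their number of automorphisms. Each vertex carries a sign $a$ and each half-edge an integer $d\geq0$. A vertex of genus $h$ with half-edges $d_1,\ldots,d_r$ contributes
\[
(-y_{a,1})^{2-2h-r}\sum_{l\geq0}\frac1{l!}\sum_{b_1,\ldots,b_l\geq2}\langle\tau_{d_1}\cdots\tau_{d_r}\tau_{b_1}\cdots\tau_{b_l}\rangle_h\prod_{i=1}^l\Big(-(2b_i-1)!!\,\frac{y_{a,2b_i-1}}{y_{a,1}}\Big).
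\]
Edges contribute constants and legs contribute rational $1$-forms in $z$, all independent of $y$ and $v$. A leg with $d=0$ contributes $\omega_{0,2}(z,z')/\dd\zeta(z')$ evaluated at $z'=a$.
\end{theorem}

\subsection{Completed cycles and topological recursion}

Suppose that $y+\ln x=O(x^{-2})$ as $z\to0$. Put
\[
\widetilde\omega_{0,1}=(y+\ln x)\dd x,\qquad\widetilde\omega_{0,2}=\omega_{0,2}-\frac{\dd x_1\dd x_2}{(x_1-x_2)^2}=-\omega_{0,2}(z_1,1/z_2),
\]
and $\widetilde\omega_{g,k}=\omega_{g,k}$ in the other cases. Define
\[
[b_1,\ldots,b_k]_g=(-1)^k\Res_{z_1=0}\cdots\Res_{z_k=0}\ \widetilde\omega_{g,k}\prod_{i=1}^k\frac{x(z_i)^{b_i+1}}{b_i+1}.
\]

\begin{theorem}[\cite{OP,NS,DOSS}]\label{P1}
We have $\ln Z(s,0)=\sum_{g\geq0}\hbar^{2g-2}F_g^{\rm c}(s)$. For the curve $x=z+z^{-1}$, $y=\ln z$, and all $g\geq0$ and $k\geq1$,
\[
[b_1,\ldots,b_k]_g=\partial_{s_{b_1}}\cdots\partial_{s_{b_k}}F^{\rm c}_g(0).
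\]
\end{theorem}

Both sides equal $\prod_i b_i!$ times the connected stationary Gromov--Witten invariant of $\mathbb P^1$ with descendants $b_1,\ldots,b_k$. For the right-hand side this is the Gromov--Witten/Hurwitz correspondence \cite{OP}. For the left-hand side it is proved in \cite{NS} in genus $0$ and $1$, including the unstable cases, and in \cite{DOSS} in general.

\section{The first deformation: completed cycles}\label{sec:first}

\subsection{Setting}

For small $s$, let $W(x)=\sum_bs_bx^b$. By the implicit function theorem, there is a unique $(\gamma,v)$ close to $(1,0)$ such that, with $x=v+\gamma(z+z^{-1})$ and $w_i=[z^i]W(x(z))$ for $i\geq1$,
\begin{equation}\label{endpoints}
v=\gamma w_1,\qquad\ln\gamma^2=[z^0]W(x(z)).
\end{equation}
We consider the spectral curve
\begin{equation}\label{curve}
x(z)=\gamma\,(w_1+z+z^{-1}),\qquad y(z)=\ln(z/\gamma)-\sum_{i=1}^qw_iz^i .
\end{equation}
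The two conditions \eqref{endpoints} say respectively that
\begin{equation}\label{twoconditions}
y+\ln x=O(x^{-2})\quad\text{as }z\to0,\qquad y(z)+y(1/z)=-W(x(z))\mod 2{\rm i}\pi .
\end{equation}

\subsection{The deformation $1$-form and the Taylor series}

Let $W$ vary by $V'$, where $V$ is a polynomial, and let $\eta$ be the variation of $y\,\dd x$ at fixed $x$. This is a rational form with poles only at $0$ and $\infty$. By \eqref{twoconditions}, it is regular at $0$ and satisfies $\eta(z)+\eta(1/z)=-\dd V(x(z))$. Hence
\begin{equation}\label{eta}
\eta=-\dd\,[V(x(z))]_{>0}=\Res_{z'=\infty}\omega_{0,2}(z,z')\,V(x(z')),
\end{equation}
where $[\,\cdot\,]_{>0}$ keeps the positive powers of $z$.

\begin{proposition}\label{taylor}
For the curve \eqref{curve}, the Taylor series in $s$ of $[b_1,\ldots,b_k]_g$ is $\partial_{s_{b_1}}\cdots\partial_{s_{b_k}}F_g^{\rm c}(s)$. In particular,
\begin{equation}\label{genuszero}
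y+\ln x=\sum_{b\geq0}(b+1)\,p_b\,x^{-b-2}\quad\text{with }p_b=\partial_{s_b}F_0^{\rm c}\text{ for }b\leq q,\qquad\text{and}\qquad\partial_{s_0}^2F_0^{\rm c}=\gamma^2 .
\end{equation}
\end{proposition}

\begin{proof}
Apply \eqref{eta} and Theorem~\ref{variation} with $V=x^{b+1}/(b+1)$, and replace $z'$ by $1/z'$. In all cases, including the unstable ones, the variation of $\widetilde\omega_{g,k}$ at fixed $x$ is $-\Res_{z'=0}\widetilde\omega_{g,k+1}V$. The test functions $x^{b_i+1}$ do not vary at fixed $x$, so the formula iterates without extra terms, as for the horizontal deformations of \cite[Section 2.5]{BKL}. Thus $\partial_{s_b}[b_1,\ldots,b_k]_g=[b_1,\ldots,b_k,b]_g$. Theorem~\ref{P1} now identifies all the derivatives at $s=0$.
\end{proof}

\subsection{Structure of the poles}

We now regard $\gamma,w_1,\ldots,w_q$ as free parameters in \eqref{curve}. The bracket $[b_1,\ldots,b_k]_g$ is proportional to $\gamma^{2-2g+\sum b_i}$, so we may take $\gamma=1$. For $a=\pm1$ and a vector $\ell=(\ell_0,\ldots,\ell_q)$, set
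\[
D_a=1-\sum_{i\geq1}a^i\,i\,w_i,\qquad M_a=\sum_{i\geq1}a^i\,i^3w_i,\qquad L_a(\ell)=\big([z^0]+a[z^1]\big)\sum_b\ell_b\,x(z)^b .
\]
We extend the brackets multilinearly to vectors. An expression has \emph{pole order at most $j$} if it is a polynomial of total degree at most $j$ in $D_+^{-1}$ and $D_-^{-1}$. In this subsection its coefficients are polynomials in $w$ and $\ell$.

\begin{proposition}\label{poles}
For $2g-2+k>0$, the bracket $[b_1,\ldots,b_k]_g$ has pole order at most $5g-5+2k$. Moreover,
\[
[\ell,\ell,\ell]_g=I_g\sum_{a=\pm1}\frac{L_a(\ell)^3M_a^{3g}}{(2D_a)^{5g+1}}+(\text{pole order}\leq5g),\qquad[\ell,\ell',\ell'']_0=\sum_{a=\pm1}\frac{L_a(\ell)L_a(\ell')L_a(\ell'')}{2D_a}.
\]
\end{proposition}

\begin{proof}
Write $z=ae^\theta$ and $r_a=\sqrt{2a}$. Then $\zeta=2r_a\sinh(\theta/2)$, and the odd part of $y$ in $\theta$ is $D_a\theta-M_a\theta^3/6+\cdots$. Therefore
\[
y_{a,1}=\frac{D_a}{r_a},\qquad-\frac{3y_{a,3}}{y_{a,1}}=\frac1{r_a^2}\Big(\frac{M_a}{2D_a}+\frac18\Big),
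\]
and every $y_{a,j}$ is affine in $w$.

In Theorem~\ref{graphs}, the dimension constraint forces $l\leq3h-3+r$. So a vertex has pole order at most $5h-5+2r$, and a graph with $e$ edges has pole order at most $5g-5+2k-e$. The maximal order can come only from the one-vertex graphs with all $d_i=0$ and all $b_i=2$.

A leg with $d=0$ carries the form $(a/r_a)\,\dd z/(z-a)^2$. Let $V'=\sum_b\ell_bx^b$, and let $V_j$ and $V'_j$ be the coefficients of $z^j$ in $V(x(z))$ and $V'(x(z))$. Then $jV_j=V'_{j-1}-V'_{j+1}$. Applying $-\Res_{z=0}V$ to the leg thus gives
\[
-\frac a{r_a}\sum_{j\geq1}a^{j-1}jV_j=-\frac{r_a}2L_a(\ell).
\]
For $k=3$, the term of maximal order at $a$ is consequently
\[
I_g\,\Big(-\frac{r_a}{D_a}\Big)^{2g+1}\Big(\frac{M_a}{2r_a^2D_a}\Big)^{3g}\Big(-\frac{r_aL_a(\ell)}2\Big)^3 .
\]
Since $r_a^4=4$, this is the stated expression. For $g=0$ there are no other terms.
\end{proof}

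\section{The second deformation: ordinary cycles}\label{sec:second}

\subsection{Setting}

Given $w=(w_1,\ldots,w_q)$, let
\[
X(z)=w_1+z+z^{-1},\qquad H(z)=z^{-1}\exp\Big(\sum_{i\geq1}w_iz^i\Big).
\]
These are $x$ and $e^{-y}$ for the curve \eqref{curve} with $\gamma=1$. Define polynomials $p_b(w)$ by the expansion $H=X\exp\big(-\sum_b(b+1)p_b(w)X^{-b-2}\big)$ at $z=0$. For $u=(u_\rho)_{\rho\in\cT}$ and $i\geq0$, put
\[
\cW_i(u,w)=[z^i]\sum_{\rho\in\cT}u_\rho\sum_{b}\frac{\partial\kappa_{\rho,0}}{\partial p_b}\big(p(w)\big)\,X(z)^b .
\]
This is linear in $u$ and polynomial in $w$.

\begin{definition}
Let $w(u)$ be the formal solution of $w_i=\cW_i(u,w)$ for $1\leq i\leq q$. We set $P(u)=w_0(u)=\cW_0(u,w(u))$.
\end{definition}

Let us check that this extends \eqref{system}. Take $u\in\mathbb C^S$. By \eqref{topweight}, $\cW_i=[z^i]V'(X)$, where $V$ is the polynomial part in $X$ of $\sum_ku_kH^k/k$. The Laurent polynomial $V(X(z))$ is invariant under $z\mapsto1/z$, and has the same polar part at $0$ as $\sum_ku_kH^k/k$. Hence
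\begin{equation}\label{beta}
V'(X)=\sum_{j\geq1}\beta_j\frac{z^j-z^{-j}}{z-z^{-1}},\qquad\beta_j=j\,[z^{-j}]\sum_k\frac{u_kH^k}k,\qquad\cW_i=\beta_{i+1}+\beta_{i+3}+\cdots .
\end{equation}
This is \eqref{system}. In particular, the restrictions of the series $w_i$ to $\mathbb C^S$ have non-negative coefficients.

The substitution $w_i\mapsto(-1)^iw_i$, $z\mapsto-z$ changes the signs of $X$ and $H$, and multiplies $p_b(w)$ by $(-1)^b$. Writing $(\iota u)_\rho=(-1)^{\|\rho\|}u_\rho$, we obtain
\begin{equation}\label{symmetry}
w_i(\iota u)=(-1)^iw_i(u),\qquad P(\iota u)=P(u).
\end{equation}
When $\nu=2$ the map $\iota$ is the identity, so $w_i=0$ for odd $i$.

We introduce two matrices indexed by $\{0,\ldots,q\}$:
\[
\mathsf A_{bb'}=[b,b']_0\big|_{\gamma=1},\qquad\mathsf B_{bb'}=\sum_\rho u_\rho\frac{\partial^2\kappa_{\rho,0}}{\partial p_b\partial p_{b'}}\big(p(w)\big).
\]
They are evaluated at $w=w(u)$, as are $D_\pm$ and $M_\pm$ from now on. Let $e_0=(1,0,\ldots,0)$ and $L_\pm=L_\pm\big((1-\mathsf{BA})^{-1}e_0\big)$. In statements about pole orders, the coefficients will now be polynomials in $u$, $w(u)$ and $1/\det(1-\mathsf{BA})$.

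\subsection{The graph expansion}

\begin{proposition}\label{expansion}
Let $u$ and $\gamma$ be the formal series in $(s_0,t)$ determined by
\begin{equation}\label{change}
u_\rho=t_\rho\gamma^{\|\rho\|},\qquad\ln\gamma^2=s_0+P(u),
\end{equation}
with $\gamma=1$ at the origin. Then $\partial_{s_0}^3F_g(s_0e_0,t)=\gamma^{2-2g}G_g(u)$, where
\begin{equation}\label{Gg}
G_g=I_g\sum_{a=\pm1}\frac{L_a^3M_a^{3g}}{(2D_a)^{5g+1}}+(\text{pole order}\leq5g).
\end{equation}
Furthermore,
\begin{equation}\label{susceptibility}
\frac1{1-\frac12EP}=\frac{L_+}{2D_+}+\frac{L_-}{2D_-}.
\end{equation}
If $\nu=2$, then $D_+=D_-$, $M_+=M_-$ and $L_+=L_-$.
\end{proposition}

\begin{proof}
Let $\Phi_h=\sum_\rho t_\rho\kappa_{\rho,h}$. The homogeneity of $\kappa_{\rho,h}$ gives
\[
Z(s,t)=\exp\Big(\sum_{h\geq0}\hbar^{2h-2}\Phi_h(\hbar^2\partial_s)\Big)\,Z(s,0).
\]
By the Leibniz rule, $\ln Z$ is a sum over connected bipartite graphs. A white vertex of genus $h$ carries a derivative of $\hbar^{2h-2}F_h^{\rm c}$ at $s$. A black vertex of genus $h$ carries a derivative of $\hbar^{2h-2}\Phi_h$ at $0$. An edge contracts two indices and carries $\hbar^2$. The operator $\partial^3_{s_0}$ attaches three legs to white vertices. At each order in $t$ there are finitely many graphs of genus $g$.

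We first prune the trees that consist of vertices of genus $0$ and carry no leg. By Taylor's formula, summing over these trees moves the evaluation points of white and black vertices to the formal solution $(s^*,p^*)$ of
\[
s^*=s_0e_0+\nabla\Phi_0(p^*),\qquad p^*=\nabla F_0^{\rm c}(s^*).
\]
Let $(\gamma,w)$ be the parameters of the curve \eqref{curve} at $s^*$. By \eqref{genuszero}, $p_b^*=\gamma^{b+2}p_b(w)$. Putting $u_\rho=t_\rho\gamma^{\|\rho\|}$, we get
\[
[z^i]\sum_bs_b^*\,x(z)^b=s_0\delta_{i,0}+\cW_i(u,w).
\]
So $w=w(u)$, and \eqref{endpoints} becomes \eqref{change}.

A white vertex with indices $b_i$ is proportional to $\gamma^{2-2h+\sum b_i}$. Once expressed through $u$, a black vertex is proportional to $\gamma^{2-2h-\sum(b_i+2)}$. Every graph is thus $\gamma^{2-2g}$ times its value at $\gamma=1$.

Next we erase the bivalent vertices of genus $0$. They carry $\mathsf A$ or $\mathsf B$, and alternating chains of them sum to products of $\mathsf A$, $\mathsf B$, $(1-\mathsf{BA})^{-1}$ and its transpose. What remains is a finite sum over stable graphs of genus $g$ with three legs and two colours of vertices. A leg ending on a white vertex carries the vector $(1-\mathsf{BA})^{-1}e_0$. Up to the rescaling by $\gamma$, this vector is $\partial_{s_0}s^*$.

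By Propositions~\ref{taylor} and~\ref{poles}, a white vertex of genus $h$ and valence $r$ has pole order at most $5h-5+2r$. A black vertex has pole order $0$, which is less than $5h-5+2r$ by stability. The sum of $5h-5+2r$ over all vertices is $5g+1$ minus the number of edges. Hence all graphs have pole order at most $5g$, except the single white vertex. Proposition~\ref{poles} gives \eqref{Gg}.

By \eqref{change}, $\partial_{s_0}\ln\gamma^2=(1-\frac12EP)^{-1}$. We can also differentiate the identity $\gamma^2=(\partial^2_{s_0}F_0^{\rm c})(s^*)$, using the last formula of Proposition~\ref{poles} and $L_a(e_0)=1$. Comparing the two results gives \eqref{susceptibility}.

If $\nu=2$, the $w_i$ with $i$ odd vanish identically. The polynomial $\sum_bs^*_bx^b$ is then even, and so is its derivative in $s_0$. The last assertion follows.
\end{proof}

\subsection{Extraction of coefficients}

Put $\Psi_g=(1-\frac12EP)\,G_g$.

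\begin{corollary}\label{coefficients}
The series $\Psi_g$ is invariant under $\iota$. If $\|m'\|=2n+2g-2$ with $n\geq1$, then
\[
n^3h_g(m')=\partial_u^{m'}\big(\Psi_g\,e^{nP}\big)\big|_{u=0}.
\]
\end{corollary}

\begin{proof}
Take $s=s_0e_0$ in \eqref{Z}. Apart from a global factor $e^{-s_0/24}$, the monomial $t^{m'}$ is always accompanied by $\hbar^{\|m'\|-2n}e^{ns_0}$ for some integer $n$. This remains true in the logarithm. So only even values of $\|m'\|$ occur in $F_g$, and $\partial_{s_0}^3$ multiplies the coefficient of $t^{m'}$ by $n^3$. The first fact and \eqref{symmetry} give the invariance.

At $s_0=0$, \eqref{change} reads $t_\rho=u_\rho e^{-\|\rho\|P/2}$. In logarithmic coordinates, the Jacobian of this substitution is $1-\frac12EP$. The Lagrange--Good formula \cite{Good} gives
\[
[t^{m'}]\,e^{(1-g)P}G_g=[u^{m'}]\,\Psi_g\,e^{(1-g+\|m'\|/2)P},
\]
and $1-g+\|m'\|/2=n$.
\end{proof}

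\section{Positivity and critical points}

The series $G_g$ could be singular for three reasons: $w(u)$ may be singular, $\det(1-\mathsf{BA})$ may vanish, or $D_\pm$ may vanish. We now show that the third always happens first.

\subsection{Two identities}

In this subsection the variables $u_\rho$ with $\rho\notin S$ are set to zero. Let
\[
Q(z)=\sum_ku_kH(z)^k,\qquad Q_j=[z^{-j}]Q,\qquad D(z)=1-\sum_{i\geq1}iw_iz^i .
\]
By \eqref{beta}, the Jacobian $J_{il}=\partial\cW_i/\partial w_l$ is the first of the two matrices
\[
J_{il}=\sum_{j=i+1,\,i+3,\ldots}j\,Q_{j+l}\quad(i\geq0,\ l\geq1),\qquad U_{ij}=i\sum_{r\geq0}Q_{i+j+1+2r}\quad(i,j\geq1).
\]
Their entries are series in $u$ with non-negative coefficients. For $j\geq1$, define
\[
\chi_j=D_++\sum_{i\geq j}iw_i,\qquad\xi_j=\chi_j+\chi_{j+1}=2D_++jw_j+2\sum_{i>j}iw_i .
\]
Their generating series are
\[
\sum_{j\geq1}\chi_jz^j=\frac{zD(z)}{1-z},\qquad1+\sum_{j\geq1}\xi_jz^j=\frac{1+z}{1-z}\,D(z).
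\]
In the expression $E\cW_i$ below, $E$ acts on $u$ at fixed $w$, and then $w=w(u)$ is substituted.

\begin{lemma}\label{identities}
We have $\det(1-\mathsf{BA})=\det(1+U)$, and
\begin{align}
(J\xi)_i+E\cW_i&=iw_i+2\sum_{l>i}lw_l\qquad(i\geq0),\label{idJ}\\
(U\chi)_i&=i\sum_{l>i}w_l\qquad(i\geq1).\label{idU}
\end{align}
The right-hand side of \eqref{idJ} equals $\xi_i-2D_+$ for $i\geq1$, and $2-2D_+$ for $i=0$.
\end{lemma}

\begin{proof}
Since $z\partial_z\ln H=-D$, equation \eqref{beta} gives
\[
[z^{-j}]\,QD=\beta_j=w_{j-1}-w_{j+1}\qquad(j\geq1).
\]
Multiplying $QD$ by $(1+z)/(1-z)$, we find
\[
Q_j+\sum_{l\geq1}\xi_lQ_{j+l}=\beta_j+2\sum_{j'>j}\beta_{j'}=w_{j-1}+2w_j+w_{j+1}.
\]
Multiply by $j$ and sum over $j=i+1,i+3,\ldots$. At fixed $w$ we have $jQ_j=(E+1)\beta_j$, so the left-hand side sums to $E\cW_i+w_i+(J\xi)_i$. The right-hand side sums to $(i+1)w_i+2\sum_{l>i}lw_l$. This proves \eqref{idJ}. In the same way,
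\[
\frac{(U\chi)_i}{i}=[z^{-i}]\,\frac{z^2\,Q(z)D(z)}{(1-z)(1-z^2)}=\sum_{r,r'\geq0}\beta_{i+2+r+2r'}=\sum_{l>i}w_l .
\]

It remains to compute $\mathsf{BA}$. Identify a vector $\ell$ with the polynomial $\sum_b\ell_bX^b$, and write this polynomial as $\sum_j\dot\beta_j(z^j-z^{-j})/(z-z^{-1})$. By Proposition~\ref{taylor}, $\mathsf A\ell$ is the variation of the $p_b$ caused by varying the potential $W$ in the direction $\ell$. By \eqref{eta}, the corresponding variation of $\ln H$ at fixed $X$ is
\[
-\frac\eta{\dd X}=-\sum_j\dot\beta_j\,\frac{z^{j+1}}{1-z^2}.
\]
Applying $\mathsf B$ yields the resulting variation of the polynomial $V'$ in \eqref{beta}. The variation of $V$ is the polynomial part of $Q$ times the last expression. The coordinates of $\mathsf{BA}\ell$ are therefore $-\sum_jU_{ij}\dot\beta_j$.
\end{proof}

\subsection{Convergence and regularity}

\begin{definition}
A non-zero point $u\in\mathbb R_{\geq0}^S$ is \emph{admissible} if the series $w_1,\ldots,w_q$ converge at $u$, if $D_+(u)\geq0$, and, in the case $\nu=1$, if $u_k>0$ for some even $k$. It is \emph{critical} if moreover $D_+(u)=0$.
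\end{definition}

Let $\cI$ be the set of multiples of $\nu$ in $\{1,\ldots,q\}$. For $i\geq1$ outside $\cI$ we have $w_i=0$.

\begin{proposition}\label{regular}
Let $u$ be admissible. The matrix $(J_{il})_{i,l\in\cI}$ at $u$ has spectral radius less than $1$. There is an open polydisc in $\mathbb C^{\cT}$, centred at $0$ and containing $u$, in which all the $w_i$ converge and $\det(1-\mathsf{BA})\neq0$.
\end{proposition}

\begin{proof}
Let $d$ be the largest index with $u_d>0$. We claim that $w_i(u)>0$ for all $i\in\cI$ with $i<d$. If $\nu=2$, then $w_i\geq\beta_d=u_d$. If $\nu=1$, then $w_1\geq u_k>0$ for some even $k$. It follows that $\beta_1,\ldots,\beta_d$ are positive, and $w_i\geq\beta_{i+1}$.

For these indices $i$ we have $E\cW_i\geq w_i>0$, so \eqref{idJ} gives $(J\xi)_i<\xi_i$. For $i\geq d$, the $i$-th row of $J$ vanishes and $\xi_i\geq0$. Adding a small positive constant to the entries of $\xi$, we obtain a positive vector $\xi'$ on $\cI$ with $J\xi'<\xi'$. This bounds the spectral radius.

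For small $\epsilon>0$, the vector $\bar w=w(u)+\epsilon\xi'$ satisfies $\cW_i(u,\bar w)<\bar w_i$ for all $i\in\cI$. Replace each coefficient of $\cW_i$ by its absolute value. This does not change $\cW_i$ on $\mathbb C^S$, so the strict inequalities persist when all the coordinates of $u$ in $\mathbb C^{\cT}$ are slightly increased. At the enlarged point, the iterates of this majorant system starting from $0$ stay below $\bar w$. As formal series, the iterates increase to a majorant of $w$. Hence $w$ converges in a polydisc containing $u$.

Finally, $w_{d-1}=u_d>0$. For $1\leq i<d$, \eqref{idU} therefore gives
\[
\chi_i-(U\chi)_i=D_++iw_i+\sum_{l>i}(l-i)w_l>0 .
\]
The rows and columns of $U$ of index at least $d$ vanish, so $U(u)$ has spectral radius less than $1$. If $u'\in\mathbb C^S$ satisfies $|u'_k|\leq u_k$ for all $k$, then $|U_{ij}(u')|\leq U_{ij}(u)$. Thus $\det(1+U)$ does not vanish on this compact set, and $\det(1-\mathsf{BA})$ does not vanish on a neighbourhood of it in $\mathbb C^{\cT}$.
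\end{proof}

\subsection{The critical points}

We record that $P=\beta_1+\beta_3+\cdots$ contains the following monomials with positive coefficients:
\begin{equation}\label{monomials}
u_k\quad(k\in S\text{ odd}),\qquad u_ku_l\quad(k,l\in S\text{ even}).
\end{equation}
Indeed, $\beta_k$ contains $u_k$, the series $\beta_{k-1}$ contains $(k-1)u_kw_1$, and $w_1$ contains $u_l$ for even $l$. It follows that $P_k>0$ for all $k\in S$ at admissible points. It also follows that the Hessian of $P$ with respect to the logarithms of the non-zero coordinates $u_k$ is positive definite.

\begin{lemma}\label{critical}
At a critical point we have $EP=2$, $ED_+=-M/\nu$ and $L_+=L$, with $M$ and $L$ as in \eqref{constants}. If $\nu=1$, then $D_->0$ there. In a neighbourhood of the point in $\mathbb C^{\cT}$, the function $2D_+$ is the product of $1-\frac12EP$ and a holomorphic function whose value at the point is $\nu L$.
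\end{lemma}

\begin{proof}
Differentiating $w=\cW(u,w)$ gives $(1-J)Ew=E\cW$ on $\cI$. When $\nu=2$, we have $Q_j=0$ for even $j$, so $J_{il}=0$ for $i$ even and $l$ odd. In both cases, \eqref{idJ} with $D_+=0$ shows that the restriction of $\xi$ to $\cI$ solves the same system. By Proposition~\ref{regular}, $Ew_l=\xi_l$ for $l\in\cI$. The case $i=0$ of \eqref{idJ} then reads $EP=2$. Also,
\[
-ED_+=\sum_{l\in\cI}l\xi_l=\sum_{i\in\cI}iw_i\Big(i+2\sum_{l\in\cI,\ l<i}l\Big)=\frac M\nu .
\]

If $\nu=1$, then $D_-\geq2w_1>0$. Now write \eqref{susceptibility} as
\[
2D_+=\big(1-\tfrac12EP\big)\Big(L_++L_-\frac{D_+}{D_-}\Big).
\]
For both values of $\nu$, the last factor is holomorphic near the critical point, with value $\nu L_+$. Applying $E$ gives $2M/\nu=\frac12\nu L_+E^2P$, that is, $L_+=L$.
\end{proof}

\begin{proposition}\label{saddle}
Let $\alpha\in\mathbb R_{>0}^S$ satisfy $\sum_k(k-1)\alpha_k=2$. The equations $u_kP_k=\alpha_k$ have a unique solution $u(\alpha)\in\mathbb R^S_{>0}$ in the interior of the domain of convergence. This solution is critical.
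\end{proposition}

\begin{proof}
The solutions are the stationary points of $\varphi=P-\sum_k\alpha_k\ln u_k$. In logarithmic coordinates the domain of convergence is convex and $\varphi$ is strictly convex. This gives uniqueness.

The set of admissible points of $\mathbb R_{>0}^S$ contains all small positive points. It is bounded, since $u_k\leq w_{k-1}\leq1$, and it is closed in $\mathbb R_{>0}^S$ by Fatou's lemma. On this set $\varphi\to+\infty$ when a coordinate tends to $0$, so $\varphi$ attains its minimum.

By Proposition~\ref{regular}, the flow of $E$ starting at an admissible point can be continued until $D_+=0$. Along the flow $EP$ increases strictly, and it ends at the value $2$ by Lemma~\ref{critical}. Hence $E\varphi=EP-2$ is negative wherever $D_+>0$, and the minimum is attained at a critical point. There $\dd\varphi$ vanishes on the tangent space of $\{D_+=0\}$, which is a smooth hypersurface transverse to $E$. As $E\varphi=0$ too, we have $\dd\varphi=0$.
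\end{proof}

\section{Proof of the asymptotic formulae}\label{sec:asy}

\subsection{Setting}

Theorem~\ref{thA} is a special case of Theorem~\ref{thB}. To prove the latter, it suffices to show that every sequence has a subsequence along which it holds. We may therefore assume that $S$ is constant, that $\alpha_k=m_k/(n+g-1)$ converges to some $\alpha_k^\infty$, and that each $m_k$ is either constant or tends to infinity.

Let $S^\infty$ be the support of $\alpha^\infty$. By (H2), the sets $S$ and $S^\infty$ have the same $\nu$. Proposition~\ref{saddle} applied to $S^\infty$ gives a point $u^\infty$, which we extend by zero. It is a critical point for $S$.

The map $u\mapsto(u_kP_k)_{k\in S}$ has an invertible differential at $u^\infty$. Indeed, the differential is block triangular. One block is the logarithmic Hessian on $S^\infty$, up to positive diagonal factors, and the other is diagonal with entries $P_k>0$. By the inverse function theorem and uniqueness, the points $u=u(\alpha)$ converge to $u^\infty$. In particular,
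\begin{equation}\label{size}
\frac{u_k}{m_k}=\frac1{(n+g-1)P_k}\asymp\frac1n\qquad(k\in S).
\end{equation}
The quantities $M$, $L$ and $\Delta$ have positive limits, and each $P_\rho$ has a finite limit. Below, $c$ and $C$ denote positive constants independent of $n$ and $\boldsymbol\pi$.

Let $\boldsymbol\pi$ be as in Lemma~\ref{partitions}. Call a block \emph{large} if it has at least two elements. Let $j$ be the number of large blocks, and let $\rho(B)$ be the type of a block $B$. We put
\[
\operatorname{ex}(\boldsymbol\pi)=\sum_{B\text{ large}}(|B|-1)\geq j,\qquad\varpi(\boldsymbol\pi)=\prod_{B\text{ large}}\frac{P_{\rho(B)}}{\prod_{k\text{ part of }\rho(B)}P_k}.
\]

\begin{proposition}\label{estimate}
The numbers $r(\boldsymbol\pi)=n^{\operatorname{ex}(\boldsymbol\pi)}h_g(m^{\boldsymbol\pi})/\cA_g(m)$ satisfy:
\begin{itemize}
\item[(i)] $|r(\boldsymbol\pi)|\leq C^{j+1}$ for all $\boldsymbol\pi$;
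\item[(ii)] $r(\boldsymbol\pi)=\varpi(\boldsymbol\pi)+o(1)$, uniformly when $j$ is bounded.
\end{itemize}
\end{proposition}

We prove this in the next two subsections. Write $m'=m^{\boldsymbol\pi}$, and $m'_k=m_k-j_k$ for $k\in S$. Then $\sum_kj_k=j+\operatorname{ex}(\boldsymbol\pi)\leq Rj$.

\subsection{The uniform bound}

We evaluate Corollary~\ref{coefficients} by Cauchy's formula, with integration variables $\hat u$. For $k\in S$ we take
\[
\hat u_k=u_ke^{x_k},\qquad x_k=-(k-1)\varepsilon+{\rm i}\theta_k,\qquad|\theta_k|\leq\pi .
\]
For $\rho\notin S$ we take $|\hat u_\rho|=\varrho$ if $m'_\rho>0$, and $\hat u_\rho=0$ otherwise. Here
\[
\varrho=c_*\,j/n,\qquad\varepsilon=n^{-1/2}+C_*\varrho .
\]
We first choose $C_*$ large and then $c_*$ small. Since $j=O(n)$, the numbers $\varrho$ and $\varepsilon$ stay small, and the contour lies in a fixed compact subset of the polydisc that Proposition~\ref{regular} provides for $u^\infty$.

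The point $u$ is critical and $ED_+(u^\infty)<0$. By positivity of the coefficients of $w$ on $\mathbb C^S$, we have on and inside the contour
\[
|D_\pm(\hat u)|\geq D_+\big((u_ke^{-(k-1)\varepsilon})_{k\in S}\big)-C\varrho\geq c\varepsilon-C\varrho\geq c\,n^{-1/2}.
\]
The last inequality fixes the choice of $C_*$. So Cauchy's formula applies, and $|G_g|\leq Cn^{(5g+1)/2}$ by \eqref{Gg}. As $EP(u)=2$, we obtain
\begin{equation}\label{boundPsi}
|\Psi_g(\hat u)|\leq Cn^{5g/2}\Big(1+j+\sqrt n\sum_ku_k|\theta_k|\Big).
\end{equation}

If $\nu=1$, fix an even $l\in S^\infty$. The integrand is invariant under $\iota$, so we restrict to $|\theta_l|\leq\pi/2$ and multiply by $2$. If $\nu=2$, we keep the whole torus. In both cases the prefactor is $2/\nu$. On the domain retained, the monomials \eqref{monomials} give
\[
\operatorname{Re}P(\hat u)\leq P\big((u_ke^{-(k-1)\varepsilon})_{k\in S}\big)-c\sum_ku_k\theta_k^2+C\varrho .
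\]
For even $k$ this uses $u_l^2$ and $u_ku_l$, with $u_l$ bounded below.

We have $EP(u)=2$ and $\sum_k(k-1)m_k'\leq2n+2g-2$. Taylor's formula and the bound $n\varepsilon^2\leq C(1+j)$ then yield
\begin{equation}\label{boundexp}
\Big|e^{nP(\hat u)}\prod_{k\in S}\hat u_k^{-m_k'}\Big|\leq C^{j+1}\,e^{nP(u)}\prod_{k\in S}u_k^{-m_k'}\,e^{-c\,m_k\theta_k^2}.
\end{equation}
By \eqref{size}, integrating \eqref{boundPsi} against these Gaussians gives at most $C(1+j)\,n^{5g/2}\prod_km_k^{-1/2}$. The remaining factors in Cauchy's formula satisfy
\[
m'_k!\leq m_k!\,\Big(\frac e{m_k}\Big)^{j_k},\qquad\frac{m_k!}{\sqrt{m_k}}\leq C\Big(\frac{m_k}e\Big)^{m_k},\qquad\varrho^{-j}\prod_{\rho\notin S}m'_\rho!\leq\Big(\frac n{c_*}\Big)^j .
\]
Finally, $n^j\prod_k(u_k/m_k)^{j_k}\leq C^jn^{-\operatorname{ex}(\boldsymbol\pi)}$ by \eqref{size}. This proves (i).

\subsection{The limit}

When $j$ is bounded there are finitely many possibilities for $m'-m$, and we fix one of them. Rescale each angle $\theta_k$ by $\sqrt{m_k}$. By \eqref{boundPsi} and \eqref{boundexp}, dominated convergence applies, so we may work with bounded rescaled angles. Then $\hat u_k-u_k=O(\sqrt{m_k}/n)$ for $k\in S$, and $\hat u_\rho=O(1/n)$ for $\rho\notin S$. Hence
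\[
n\big(P(\hat u)-P(u)\big)=\sum_{k\in S}n\alpha_k(e^{x_k}-1)+\frac n2\sum_{k,l\in S^\infty}P_{kl}u_ku_l\,x_kx_l+n\sum_{\rho\notin S}P_\rho\hat u_\rho+o(1).
\]

Let $\Sigma_{kl}=\delta_{kl}u_kP_k+u_ku_lP_{kl}$, evaluated at $u^\infty$, for $k,l\in S^\infty$. Introduce the vectors $\mathbf e=(k-1)_{k\in S^\infty}$ and $\mathbf x=-\mathbf e+{\rm i}\sqrt n\,(\theta_k)_{k\in S^\infty}$, and set
\[
\sigma^2=\mathbf e^T\Sigma\mathbf e=E^2P(u^\infty),\qquad\phi=-\mathbf e^T\Sigma\mathbf x/\sigma\ \in\ \sigma+{\rm i}\mathbb R .
\]
Then $\sqrt n\,(1-\frac12EP(\hat u))\to\sigma\phi/2$. Exactly $\nu$ of the two leading terms in \eqref{Gg} are singular at $u^\infty$, and they coincide when $\nu=2$. Using Lemma~\ref{critical} and $\nu L\sigma/2\sim\sqrt{LM}$, we get
\begin{equation}\label{limitPsi}
\Psi_g(\hat u)\sim\frac{I_gL^2M^{3g}}{\big(\nu L\,(1-\frac12EP)\big)^{5g}}\sim I_gL^2\Big(\frac{Mn^5}{L^5}\Big)^{g/2}\phi^{-5g}.
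\end{equation}
The limiting integral thus factorises. We list the factors, including the factorials and the powers of the radii from Cauchy's formula.

A variable $\rho\notin S$ contributes $n^{m'_\rho}\big(P_\rho^{m'_\rho}+o(1)\big)$. A variable $k\in S\setminus S^\infty$ contributes
\begin{equation}\label{onefactor}
\Big(\frac{m_k}{e\,u_k}\Big)^{m_k}\Big(\frac{u_k}{m_k}\Big)^{j_k}\big(1+o(1)\big).
\end{equation}
When $m_k$ is constant, this follows from the formula for the Fourier coefficients of $\exp(m_k(e^{{\rm i}\theta}-1))$. When $m_k\to\infty$, it follows from a Gaussian integral and Stirling's formula.

For the variables in $S^\infty$, the exponent tends to $\frac12\mathbf x^T\Sigma\mathbf x$. We integrate first over the directions that are $\Sigma$-orthogonal to $\mathbf e$. This leaves $\det(2\pi n\Sigma)^{-1/2}$ times
\begin{equation}\label{hankel}
\frac1{{\rm i}\sqrt{2\pi}}\int_{\sigma+{\rm i}\mathbb R}e^{\phi^2/2}\phi^{-5g}\,\dd\phi=\frac{2^{-5g/2}\sqrt\pi}{\Gamma\big(\frac{5g+1}2\big)},
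\end{equation}
which is Hankel's formula in the variable $\phi^2/2$. We have $\det\Sigma\sim\Delta\prod_{k\in S^\infty}\alpha_k$. By Stirling's formula, the determinant, the factorials and the radii together give $\Delta^{-1/2}$ times one factor \eqref{onefactor} for each $k\in S^\infty$.

Multiply these factors by $(2/\nu)\,n^{-3}e^{nP(u)}$, by the constant in \eqref{limitPsi}, and by \eqref{hankel}. In view of \eqref{size}, the result is $\cA_g(m)\,n^{-\operatorname{ex}(\boldsymbol\pi)}\big(\varpi(\boldsymbol\pi)+o(1)\big)$. This proves (ii).

\subsection{Summation over set partitions}

Since $N=O(n)$, there are at most $(Cn)^j/j!$ tuples $\boldsymbol\pi$ with $j$ large blocks. By Proposition~\ref{estimate}(i), their total contribution to $\sum_{\boldsymbol\pi}h_g(m^{\boldsymbol\pi})/\cA_g(m)$ is at most $C^{j+1}/j!$. The same bound holds with $\varpi$ in place of $r$. Part (ii) and dominated convergence in $j$ give
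\[
\sum_{\boldsymbol\pi}\frac{h_g(m^{\boldsymbol\pi})}{\cA_g(m)}=\sum_{\boldsymbol\pi}\frac{\varpi(\boldsymbol\pi)}{n^{\operatorname{ex}(\boldsymbol\pi)}}+o(1)=\prod_{i=1}^N\bigg(1+\frac1n\sum_{j<j'}\frac{P_{(\mu^i_j,\,\mu^i_{j'})}}{P_{\mu^i_j}P_{\mu^i_{j'}}}+O(n^{-2})\bigg)+o(1).
\]
The right-hand side is $e^\Theta+o(1)$, and $\Theta$ is bounded. Together with Lemma~\ref{partitions}, this proves Theorem~\ref{thB}, and hence Theorems~\ref{thA} and~\ref{thC}. \qed

\section{Examples: known cases and new formulae}

\subsection{Transpositions}

For $S=\{2\}$, the system \eqref{system} gives $w_1=u$ and $P=u^2$. Thus $u=1$, $M=L=\nu=1$ and $\Delta=2$. Theorem~\ref{thA} becomes
\[
\frac{H_g}{(2n+2g-2)!}\sim\frac{c_g}{2^{5g/2}\sqrt{2\pi}}\;e^n\,n^{\frac52(g-1)-1}.
\]
The constant is $1/\sqrt{2\pi}$ for $g=0$ and $1/48$ for $g=1$. For $g\geq2$, the string and dilaton equations turn it into the constant of \cite[Proposition 4.1]{Zvo}.

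\subsection{Cycles of length three}

For $S=\{3\}$, we find $w_1=0$, $w_2=u$ and $P=u+u^2$. Thus $u=\frac12$, $\nu=2$, $M=4$, $L=\frac23$ and $\Delta=\frac32$. With $m=n+g-1$ branch points,
\[
H_g\sim\frac{4\sqrt6}{27}\,c_g\,\Big(\frac{243\,n^5}{256}\Big)^{g/2}\,\frac{e^{3n/4}}{n^3}\,\Big(\frac{2m}e\Big)^m .
\]
For $g=0$ and $n=5$ the right-hand side is about $9.3$, while the exact value is $9$ by \cite{LO}.

\subsection{Double transpositions}

Suppose that all $N=n+g-1$ branch points have type $(2,2)$. Squaring the sum of all transpositions gives $K_{(2,2)}=-3f_{(3)}-\binom{|\lambda|}2$. By \eqref{topweight}, $\kappa_{(2,2),0}=-3p_2+p_0^2$. Since $p_0(w)=1-w_2-\frac12w_1^2$, we get
\[
\cW_1=u_2-6u_{(2,2)}w_1,\qquad\cW_0=u_2w_1-u_{(2,2)}\big(4+4w_1^2+2w_2\big).
\]
At the critical point $u_2=1$, this gives $P_2=2$ and $P_{(2,2)}=-14$. By Theorem~\ref{thB}, in every genus the number of such coverings is asymptotic to $2^{-N}e^{-7/2}$ times the simple Hurwitz number of the same genus and degree.

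\end{document}
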